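\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Almost bases with few representations]{Almost bases of order $s$ with fewer representations\\ than the pseudo $s$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo $s$-th powers of Erd\H os and R\'enyi show that a sequence can be as dense as the $s$-th powers while each integer $n$ is a sum of $s$ of its terms in only $O(\log n/\log\log n)$ ways. For every $s\ge2$ we beat this bound by a power of the logarithm. We construct a sequence for which the number of representations is $O((\log n)^{1-\delta})$, with $\delta=\delta(s)>0$, although almost all integers have at least one. The same sequence is a basis of order $s+\epsilon$ for every $\epsilon>0$.
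\end{abstract}

\maketitle

\section{Introduction}

For a sequence $A=\{a_1<a_2<\cdots\}$ of positive integers, let $r_s(A,n)$ be the number of ordered representations of $n$ as a sum of $s$ terms of $A$. Erd\H os and Tur\'an \cite{ETu} conjectured in 1941 that $r_2(A,n)$ is unbounded when $A$ is an asymptotic basis of order $2$. Erd\H os later conjectured the same under the sole hypothesis $a_k\ll k^2$ (see \cite{HH}). These conjectures lead to a quantitative question for every order: how small can $r_s(A,n)$ be kept when $A$ is as dense as the $s$-th powers?

The benchmark goes back to 1960, when Erd\H os and R\'enyi \cite{ER} introduced the \emph{pseudo $s$-th powers}, obtained by selecting the integers $n$ independently with probability $n^{-1+1/s}/s$. The number of representations then follows a Poisson law \cite{ER,Go,La}, so the sequence is almost surely not a basis of order $s$. Cilleruelo, Deshouillers, Lambert and Plagne \cite{CDLP} showed that it is a \emph{basis of order $s+\epsilon$} for all $\epsilon>0$: every large $n$ is a sum of $s+1$ terms, one of which is at most $n^\epsilon$. Multiplying the probabilities by a function tending slowly to infinity gives an \emph{almost basis} of order $s$, that is, a sequence whose $s$-fold sumset has density $1$. Multiplying them by $C(\log n)^{1/s}$ gives the bases with $r_s(A,n)\asymp\log n$ of Erd\H os \cite{Er} and of Erd\H os and Tetali \cite{ETe}. The best upper bound for $r_s(A,n)$ that these models provide is of order
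$$
\frac{\log n}{\log\log n},
$$
the size of the largest of $n$ independent Poisson variables of mean $1$.

Smaller bounds are known when one of the requirements is dropped. The function $r_s(A,n)$ can be bounded if one only asks for $x^{1/s-\epsilon}$ terms up to $x$ \cite{ER,Vu,CKRV}; see also \cite{Pl} for $s=2$. Ruzsa \cite{Ru} constructed a basis of order $2$ for which $r_2(A,n)$ is bounded in mean square. We know of no published sequence with $a_k\ll k^s$ whose representation function is uniformly of smaller order than the random bound. Our main result saves a power of the logarithm, for every order and for an almost basis.

\begin{thm}\label{main}
Let $s\ge2$ be an integer. There exist $\delta>0$ and a sequence $A$ of positive integers with the following properties.
\begin{itemize}
\item[(i)] For all $n\ge2$ we have $r_s(A,n)\ll(\log n)^{1-\delta}$.
\item[(ii)] The number of $n\le x$ with $r_s(A,n)=0$ is $\ll x\exp(-(\log x)^\delta)$.
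\item[(iii)] Every large $n$ is a sum of $s+1$ terms of $A$, one of which is at most $\exp((\log n)^{1-\delta})$.
\end{itemize}
\end{thm}

By (ii), $A$ has at least $(1-o(1))(s!\,x)^{1/s}$ terms up to $x$. This gives the following statement in the setting of Erd\H os's stronger conjecture.

\begin{cor}
For every $s\ge2$ there exist $\delta>0$ and a sequence $A$ such that $a_k\le k^s$ for all large $k$ and $r_s(A,n)\ll(\log n)^{1-\delta}$.
\end{cor}

The theorem does not settle either conjecture, nor does it produce a basis of order exactly $s$, and our value of $\delta$ is very small. Its substance is the combination of (i) and (ii); property (iii) comes from adjoining a sparse random set.

Here is the idea. We write integers of size $n$ in a mixed base with about $D$ groups of $s$ digits, most groups having about $D^\kappa$ bits, so that $\log n\asymp D^{\kappa+1}$. In the first $D$ groups, the residues of the digits modulo large primes lie on a product of moment curves over finite fields. The top few groups are random. Controlling them takes a union bound over only $\exp(O(D^\kappa))$ cases instead of $n$, and this is the source of the saving.

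There are three obstacles. First, carries between digits would normally cost a factor exponential in $D$. We absorb them at polynomial cost with an $sD$-dimensional analogue of the pseudo $s$-th powers. Second, each curve in the product costs a factor $s!$. We therefore merge curves as $D$ grows, in the way digits carry in a counter. Third, summands of very different sizes lie on unrelated curves. We handle them by letting the random part depend on a short hash of the algebraic part.

The use of finite fields goes back to Bose and Chowla \cite{BC}. Prescribing digits in a mixed base is a device of \cite{CKRV} and, with Ruzsa's parabolas \cite{Ru} as digit sets, of \cite{JPSZ}. The treatment of upper tails through disjoint representations is due to Erd\H os and Tetali \cite{ETe}.

Section \ref{s2} collects the tools and Section \ref{s3} defines the sequence. Part (i) of Theorem \ref{main} is proved in Section \ref{s4}, and parts (ii) and (iii) in Section \ref{s5}. Section \ref{s6} comments on the limits of the method.

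\section{Preparatory lemmas}\label{s2}

The construction involves a large integer $\kappa$, which is fixed in \eqref{const} as a function of $s$. Implied constants, and the positive constants $c$, may depend on $s$ and $\kappa$. The exponents $C_0,\dots,C_3$ depend only on $s$ and are chosen before $\kappa$.

A \emph{sunflower with core $S$} is a family of sets that strictly contain $S$ and whose parts outside $S$ are pairwise disjoint.

\begin{lem}\label{sun}
\begin{itemize}
\item[(i)] Let $\mathcal X$ be a random set of vertices such that $\Prob(S\subset\mathcal X)\le\pi(S)=\prod_{v\in S}\pi(v)$ for all finite $S$. Given a finite family $\cH$ of finite sets and a set $S$, put
$$
\mu(S)=\sum_{H\in\cH,\ H\supsetneq S}\pi(H\setminus S).
$$
The probability that $\cH$ contains a sunflower with core $S$ and $m$ members, all contained in $\mathcal X$, is at most $(e\mu(S)/m)^m$.
\item[(ii)] Let $\cH$ be a family of nonempty sets of size at most $k$. Suppose that its sunflowers with empty core have at most $m_0$ members, and that its other sunflowers have at most $m$ members, where $m\ge1$. Then $|\cH|\ll_k m_0m^{k-1}$.
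\end{itemize}
\end{lem}

\begin{proof}
In (i), the expected number of such sunflowers is at most $\mu(S)^m/m!$. For (ii) we use the Erd\H os--Rado theorem \cite{ERa}: among more than $t!\,m^t$ sets of size $t$ there is a sunflower with $m+1$ members. It shows that each vertex lies in $O_k(m^{k-1})$ members of $\cH$. A maximal disjoint subfamily covers at most $km_0$ vertices and meets every member.
\end{proof}

Next we introduce the curves. Let $F$ be a finite field of characteristic $p>s$. For $t\in F$ and $1\le k\le s$, put
$$
\mathbf g_k(t)=\Big(\binom r{s-k}t^{\,r-s+k}\Big)_{0\le r<s},
\qquad
\gamma_t(y)=\sum_{k=1}^sy^k\,\mathbf g_k(t),
$$
where the entries with $r<s-k$ are zero and $y$ lies in an extension of $F$. Viewed as a linear form on polynomials of degree less than $s$, the vector $\mathbf g_k(t)$ gives the Taylor coefficient of order $s-k$ at $t$. By Hermite interpolation,
\begin{equation}\label{hermite}
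\text{the vectors $\mathbf g_k(t_l)$ with $k>s-j_l$ are linearly independent}
\end{equation}
whenever the $t_l$ are distinct and $\sum_lj_l\le s$. The vectors $\mathbf g_k(0)$ with $k>s-m$ are the first $m$ coordinate vectors.

\begin{lem}\label{curve}
\begin{itemize}
\item[(i)] For a given $j\le s$, the sum $\gamma_t(y_1)+\dots+\gamma_t(y_j)$ determines $y_1,\dots,y_j$ up to order.
\item[(ii)] Let $I$ run over a family of subsets of $\{1,\dots,N\}$. For each $I$ let $F_I$ be an extension of $F$ of degree $|I|$, identified $F$-linearly with $F^I$. Let the $t_I\in F$ be distinct and nonzero, and put
$$
V_I=\gamma_{t_I}(F_I)\subset(F^s)^I\subset(F^s)^N.
$$
Let $j_I\ge1$ and $m_i\ge0$ satisfy $m_i+\sum_{I\ni i}j_I\le s$ for all $i$. Let $W\subset(F^s)^N$ consist of the vectors whose $i$-th component is supported on its first $m_i$ coordinates, for all $i$. Then a given coset of $W$ contains $\sum_I\sum_{l\le j_I}x_{I,l}$ for at most $s^{sN}$ choices of the points $x_{I,l}\in V_I$.
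\end{itemize}
\end{lem}

\begin{proof}
In (i), the sum determines the first $s$ power sums of the $y_l$, and Newton's identities apply since $p>s$.

In (ii), write $x_{I,l}=\gamma_{t_I}(y_{I,l})$. The coordinates of the $y_{I,l}$ are at most $sN$ unknowns, subject to equations of degree at most $s$. By B\'ezout's inequality \cite[Example 8.3.1]{Fu}, it suffices to show that there are finitely many solutions over $\overline F$. Otherwise the solution set contains a curve. Expanding at a pole of a coordinate on this curve, we get a solution over $\mathbb K=\overline F((T))$ with some coordinate of absolute value greater than $1$.

The algebra $F_I\otimes\mathbb K$ is a product of $|I|$ copies of $\mathbb K$. The passage from the coordinates of $F^I$ to these components is defined over $\overline F$, so it preserves the maximum norm. Put $P_{I,k}=\sum_ly_{I,l}^k$, and let $\Lambda$ be the largest norm of a $P_{I,k}$ with $k\le s$.

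Fix $I$ and a component, and let $Y$ be the largest absolute value of the $y_{I,l}$ in this component. There $|P_{I,k}|\le Y^k$. If $Y>1$, equality holds for some $k\in(s-j_I,s]$. Indeed, by the Vandermonde determinant and since $p>s$, no $j_I$ consecutive power sums of $j_I$ elements of $\overline F$ can vanish unless all the elements do. It follows that $\Lambda>1$, and that $P_{I,k}$ has norm less than $\Lambda$ whenever $k\le s-j_I$.

Divide the equations by an element of absolute value $\Lambda$ and reduce modulo $T$. For each $i$ we obtain a linear relation among the vectors $\mathbf g_k(t_I)$ with $I\ni i$, $k>s-j_I$, and the vectors $\mathbf g_k(0)$ with $k>s-m_i$. At least one of these relations is nontrivial, contrary to \eqref{hermite}.
\end{proof}

The last lemma will absorb the carries. We call an index $i\ge1$ a \emph{cell}; it has $s$ \emph{places} $(i,r)$, $0\le r<s$. Vectors are indexed by places, and $v|_D$ is the restriction of $v$ to the first $D$ cells. Let $M_i$ be the least prime exceeding $16si^4$, and put $N_D=\prod_{i\le D}M_i$.

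\begin{lem}\label{carry}
There exist a constant $C_0$ and, for all large $D$, sets of integer vectors
$$
T_D\subset\prod_{i\le D}[0,M_i)^s,\qquad L_D\subset\prod_{i\le D}[0,M_i/2s]^s,
\qquad |T_D||L_D|\gg N_D/D,
$$
such that the following holds for all $D_1,\dots,D_s\in\{D,D+1\}$ and every integer vector $v$ on the first $D$ cells.
\begin{itemize}
\item[(i)] At most $D^{C_0}$ tuples $(\lambda_j)\in\prod_jL_{D_j}$ satisfy $\sum_j\lambda_j|_D=v$.
\item[(ii)] At most $D^{C_0}$ tuples $(\tau_j)\in\prod_jT_{D_j}$ satisfy
$$
\sum_j(\tau_j+\lambda_j)|_D+\chi\equiv v\quad(\text{modulo $M_i$ in the cell $i$})
$$
for some $(\lambda_j)\in\prod_jL_{D_j}$ and some integer vector $\chi$ with entries in $[0,s]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi(a)\in(0,1]$ be the coefficient of $z^a$ in $(1-z)^{-1/s}$. For a nonnegative integer vector $\lambda$ on the first $D$ cells, put
$$
\pi(\lambda)=\prod_{i,r}\phi(\lambda_{i,r}),\qquad\|\lambda\|=\sum_{i,r}\lambda_{i,r}/i^2.
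$$
With $Z_D=\prod_{i\le D}(1-e^{-1/i^2})^{-1}$, we have $D!^2\le Z_D\le2^DD!^2$ and
\begin{equation}\label{gen}
\sum_\lambda e^{-\|\lambda\|}=Z_D^s,\qquad\sum_\lambda\pi(\lambda)e^{-\|\lambda\|}=Z_D.
\end{equation}
Under the probability measure $\pi(\lambda)e^{-\|\lambda\|}/Z_D$, the mean of $\lambda_{i,r}$ is at most $i^2/s$. By Markov's inequality, with probability at least $1/4$ we have $\|\lambda\|\le2D$ and $\lambda_{i,r}\le M_i/2s$ at all places. Hence, for some integer $W_D\in[1,2D]$, the set
$$
\Omega_D=\{\lambda:\ W_D-1\le\|\lambda\|\le W_D,\ \lambda_{i,r}\le M_i/2s\text{ for all }i,r\}
$$
has probability at least $1/8D$. Putting $H_D=e^{W_D}Z_D$, we get
$$
\sum_{\lambda\in\Omega_D}\pi(\lambda)\gg H_D/D,\qquad D!^2\le H_D\le N_D/D!^2.
$$
Put each $\lambda\in\Omega_D$ in $L_D$ with probability $\pi(\lambda)$. Put each of the $N_D^s$ vectors of $\prod[0,M_i)^s$ in $T_D$ with probability $N_D^{1-s}/H_D$. All these choices are independent. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $|T_D||L_D|\gg N_D/D$ for large $D$.

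For (i) and (ii) we apply Lemma \ref{sun} to the family of sets formed by the entries of the tuples in question. Each set comes from $O(1)$ tuples. To bound $\mu(S)$, fix which entries equal which members of $S$, and which entries coincide. The distinct entries outside $S$ then occur with multiplicities $m_1,\dots,m_t$, where $t\ge1$ and $\sum m_l\le s$.

In case (i), the coefficients of
$$
\prod_l(1-z^{m_l})^{-1/s}=\exp\Big(\sum_l\frac{m_l}s\sum_{a\ge1}\frac{z^{am_l}}{am_l}\Big)
$$
are at most those of $\exp(\sum_az^a/a)=(1-z)^{-1}$. So each place of the first $D$ cells contributes a factor at most $1$, and $\mu(S)\ll M_{D+1}^{s^2}$.

In case (ii) we count the larger family of tuples for which $v-\sum\tau_j|_D$ is congruent to an element of
$$
\Sigma=\Big\{w\ge0:\ \|w\|\le\sum_jW_{D_j}+2s^2\Big\}.
$$
By \eqref{gen}, $|\Sigma|\ll\prod_jH_{D_j}$. The $m_l$ are invertible modulo each $M_i$. So an element of $\Sigma$ and all the entries outside $S$ but one determine the remaining entry on the first $D$ cells. As $N_{D_j}/H_{D_j}\ge1$, we get
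$$
\mu(S)\ll|\Sigma|\,N_D^{-s}\prod_{j=1}^sN_{D_j}/H_{D_j}\ll M_{D+1}^s.
$$

In both cases $\mu(S)\le D^C$ for a constant $C=C(s)$, and there are $\exp(O(D\log D))$ relevant pairs $(v,S)$. By Lemma \ref{sun}(i), almost surely for large $D$ no sunflower with $D^{C+2}$ members is selected. Lemma \ref{sun}(ii) completes the proof.
\end{proof}

We fix such sets $T_D$ and $L_D$ from now on.

\section{Construction of the sequence}\label{s3}

\subsection{Digits, blocks and states}

Put $b=(s!)^4$. The cells $i$ with $b^m\le i<b^{m+1}$ form the $m$-th \emph{epoch}. For these cells let $p_i$ be the least prime exceeding $\exp(b^{\kappa(m+1)})$. Put
$$
B_i=p_iM_i,\qquad Q_d=\prod_{i\le d}B_i^s,\qquad\text{so that}\quad\log B_i\asymp i^\kappa,\quad\log Q_d\asymp d^{\kappa+1}.
$$
We write integers in the mixed base in which the place $(i,r)$ has weight $Q_{i-1}B_i^r$ and digits in $[0,B_i)$. For an integer vector $v$ put
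$$
[v]=\sum_{i,r}v_{i,r}Q_{i-1}B_i^r,\qquad\langle v\rangle=\sum_{i,r}p_iv_{i,r}Q_{i-1}B_i^r.
$$
Elements of $\F_{p_i}$ are identified with integers in $[0,p_i)$.

We now run a counter in base $b$ within each epoch. The cells are appended one at a time, each as a \emph{block} of length $1$. Call $\lfloor\log_b|I|\rfloor$ the rank of a block $I$. After a cell is appended, and as long as the last two blocks lie in the same epoch and have the same rank, we merge them. Every merge joins a block $I_1$ of length $ab^k$, with $1\le a<b$, to a block $I_2$ of length $b^k$. A completed epoch is a single block. So in the $m$-th epoch there are at most $2m+2$ blocks at any time, and each new cell causes at most $m+1$ merges.

To every block $I$ that arises, with prime $p$, we attach a field $F_I$ of order $p^{|I|}$ identified with $\F_p^I$. For a single cell this is $\F_p$. When $I$ is obtained by merging $I_1$ and $I_2$, we identify $F_I$ with $F_{I_1}\oplus F_{I_2}$ by a map that is linear over $F_{I_2}$; this is possible because $b^k$ divides $|I_1|$. An epoch has fewer than $p$ blocks in all, so we may give them distinct nonzero parameters $t_I\in\F_p$. This defines curves $V_I\subset(\F_p^s)^I$ with $p^{|I|}$ points.

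A \emph{state} is a pair $\sigma=(D,q)$ with $0\le q\le D$, where $D=D_\sigma$ exceeds a large constant. States are ordered lexicographically, and $\sigma^+$, $\sigma^-$ are the neighbours of $\sigma$. Each state carries a partition of $\{1,\dots,d_\sigma\}$ into blocks, as follows.
\begin{itemize}
\item For $q<D$ we have $d_\sigma=D$. The partition is the one reached after appending the cell $D$ and performing the first $q$ of the ensuing merges, or all of them if there are fewer.
\item For $q=D$ we have $d_\sigma=D+1$, and the partition is that of $(D+1,0)$.
\end{itemize}
Let $V_\sigma$ be the product of the curves $V_I$ over the blocks of $\sigma$. A \emph{stem} of state $\sigma$ is a triple $(\tau,\lambda,x)\in T_D\times L_D\times V_\sigma$. Its value is $\langle\tau\rangle+\langle\lambda\rangle+[x]$, which is less than $3Q_{d_\sigma}$.

\subsection{Two counting lemmas}

The first lemma is an accurate count for neighbouring states.

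\begin{lem}\label{stem}
There is a constant $C_1$ with the following property. Let $\sigma_1,\dots,\sigma_s\in\{\sigma,\sigma^+\}$, $D=D_\sigma$ and $d=\min_jd_{\sigma_j}$.
\begin{itemize}
\item[(i)] For $x_j\in V_{\sigma_j}$, the sum $\sum_jx_j|_D$ determines $(x_j|_D)_j$ up to $O(D^{1/2})$ possibilities.
\item[(ii)] For stems of states $\sigma_1,\dots,\sigma_s$ whose values have a given sum modulo $Q_d$, the tuple $(\tau_j,\lambda_j,x_j|_d)_j$ has at most $D^{C_1}$ possibilities.
\end{itemize}
\end{lem}

\begin{proof}
On the first $D$ cells, the two partitions differ by at most one merge. By Lemma \ref{curve}(i), the common blocks contribute at most $(s!)^{2\log_bD+2}\ll D^{1/2}$ possibilities. The merged region contributes at most $s^{sb}$, by Lemma \ref{curve}(ii) applied to $I_1$, $I_2$ and $I$ over the field $F=F_{I_2}$. This proves (i).

For (ii), let $n$ be the given sum and add the values place by place. All carries are at most $s$. At a place $(i,r)$ with $i\le D$, the digit of $n$ therefore satisfies
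$$
\lfloor n_{i,r}/p_i\rfloor\equiv\sum_j(\tau_j+\lambda_j)_{i,r}+\chi_{i,r}\pmod{M_i},\qquad 0\le\chi_{i,r}\le s.
$$
By Lemma \ref{carry}(ii), there are at most $D^{C_0}$ choices for $(\tau_j)$. Given these, we know $\sum_j([x_j]+\langle\lambda_j\rangle)$ modulo $Q_D$. No carry occurs in this sum, since $sp_i+p_iM_i/2\le B_i$. Its digits modulo $p_i$ give $\sum_jx_j|_D$, so (i) applies. After that $\sum_j\lambda_j|_D$ is known, and Lemma \ref{carry}(i) applies. Finally, if $d=D+1$, then $\{D+1\}$ is a block of every $\sigma_j$, and Lemma \ref{curve}(i) leaves at most $s!$ choices in this cell.
\end{proof}

The second lemma is cruder, but it allows arbitrary states and includes the top digits. Let $0\le d_0<d_1$. For $1\le j\le s$, suppose given an integer $f_j\in[d_0,d_1]$ and a partition of $\{d_0+1,\dots,f_j\}$ into blocks. Let $x_j$ range over the product of the corresponding curves. Let $u_j$ be either a fixed integer or a variable in a range $[R_j,2R_j)$ with $R_j\ge1$. Indices with the same $f_j$ and $R_j$ may share a variable. Put $Y_j=Q_{f_j}R_j$ if $u_j$ is a variable and $Y_j=0$ if it is fixed, and assume $2Y_j\le Q_{d_1}$. For an integer $n$, define
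$$
\Theta=\sum\ \prod_uu^{-1+1/s},
$$
where the product is over the distinct variables and the sum is over the solutions of
$$
\sum_{j=1}^s\big([x_j]+Q_{f_j}u_j\big)=n.
$$
Sums of fewer than $s$ terms are included by adding \emph{dummy} indices, with $f_j=d_0$ and $u_j=0$.

\begin{lem}\label{count}
Put $\Pi=\prod_{d_0<i\le d_1}2\big(s(s+1)M_i\big)^s$. Then $\Theta\ll\Pi$. Moreover, if $f_1,f_2\le f\le d_1$ and $Y_1\ge Q_f$, then
$$
\Theta\ll\Pi\Big(\frac{\max(Y_2,Q_f)}{Y_1}\Big)^{1/s}.
$$
\end{lem}

\begin{proof}
Move the fixed terms to the right-hand side, and fix the carries in the remaining addition. There are at most $(s+1)^s$ choices for each cell, and the sum of the digits at each place is then known.

For $i>f_j$, the digits of $Q_{f_j}u_j$ in the cell $i$ form an integer less than
$$
R_{j,i}=\min\big(B_i^s,\lceil2Y_j/Q_{i-1}\rceil\big)
$$
if $u_j$ is a variable. If $u_j$ is fixed, put $R_{j,i}=1$. In both cases, for any $f\in[f_j,d_1]$,
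\begin{equation}\label{ranges}
\prod_{f<i\le d_1}R_{j,i}\asymp\max(1,Y_j/Q_f).
\end{equation}
Let $m_i$ be the number of $j$ with $f_j<i$. Let $R^*_i$ be the largest $R_{j,i}$ among them, or $1$ if $m_i=0$.

In each cell where some variable has digits, choose a variable attaining $R_i^*$. Specify its digits in this cell, except for the residues modulo $p_i$ of the lowest $m_i$ digits. As $R_i^*\le B_i^s$, the number of choices is at most
$$
M_i^s\lceil R^*_i/B_i^{m_i}\rceil\le2M_i^s(R_i^*)^{1-m_i/s}.
$$
Specify completely the digits of the other variables in this cell.

Now $\sum_jx_j$ is known modulo the first $m_i$ coordinates of each cell $i$. Lemma \ref{curve}(ii), applied in each epoch, leaves at most $s^{s(d_1-d_0)}$ choices for the $x_j$. The missing residues are then determined, because a variable occurs at most $s<p_i$ times.

By \eqref{ranges}, the weight of a variable $u_j$ is $\ll\prod_{i>f_j}R_{j,i}^{-1+1/s}$. Multiplying the number of choices by the weights gives
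$$
\Theta\ll\Pi\prod_{d_0<i\le d_1}\ \prod_{j:\,f_j<i}(R_{j,i}/R^*_i)^{1/s},
$$
where counting a shared variable several times only increases the powers of $R_{j,i}$. Every factor is at most $1$, which proves the first bound. For the second, keep only the factors with $j=2$ and $i>f$, and use $R_i^*\ge R_{1,i}$ and \eqref{ranges}.
\end{proof}

\subsection{The random sequence}

We may assume that $C_1$ is an integer. Put
\begin{equation}\label{const}
C_2=C_1+5s+2,\quad C_3=C_1+sC_2,\quad\kappa=(2s)^s(C_3+2),\quad\delta=\frac1{2\kappa+2}.
\end{equation}
For a state $\sigma=(D,q)$ with $d=d_\sigma$, put
$$
X_\sigma=Q_{D+2}B_{D+3}^{sq/(D+1)},\qquad G_\sigma=sD^{C_2},\qquad K_\sigma=\lceil\exp(D^{\kappa-C_3})\rceil.
$$
Then
\begin{equation}\label{gap}
X_{\sigma^+}/X_\sigma\ge\exp(cD^{\kappa-1}),\qquad D\asymp(\log X_\sigma)^{2\delta}.
\end{equation}
An \emph{ordinary candidate} of state $\sigma$ is a tuple $(g,\tau,\lambda,x,u)$, where $1\le g\le G_\sigma$, the triple $(\tau,\lambda,x)$ is a stem, and $u$ is an integer with
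$$
X_\sigma/4s\le Q_du\le X_{\sigma^+}.
$$
Let $z$ denote the component of $x$ in the cell $D+1$ if $d=D+1$; otherwise $z$ is omitted. For $1\le k\le K_\sigma$, we call $(\sigma,g,\tau,\lambda,k,z,u)$ a \emph{tip}. A \emph{loose candidate} of state $\sigma$ is an integer $u\in[X_\sigma,X_{\sigma^+})$.

We make the following choices, all independently.
\begin{itemize}
\item Translations $\beta_{\sigma,g}$ are uniform among the integers of $[0,Q_d)$.
\item Hash values $h_\sigma(x|_D)$ are uniform in $\{1,\dots,K_\sigma\}$.
\item Each tip is selected with probability $u^{-1+1/s}$.
\item Each loose candidate is selected with probability $u^{-1+1/s}\exp(-(\log u)^{1-4\delta})$.
\end{itemize}
An ordinary candidate is \emph{selected} if its tip with $k=h_\sigma(x|_D)$ is selected. Its value is
$$
\beta_{\sigma,g}+\langle\tau\rangle+\langle\lambda\rangle+[x]+Q_du.
$$
The value of a loose candidate is $u$. We let $A$ be the set of values of all the selected candidates, and we shall show that $A$ satisfies Theorem \ref{main} almost surely.

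Values of state $\sigma$ lie in $[X_\sigma/4s,2X_{\sigma^+}]$. So, by \eqref{gap}, when $n$ is a sum of at most $s$ values, the highest state involved has $O(1)$ possibilities, and it satisfies $D\asymp(\log n)^{2\delta}$.

\section{Proof of Theorem \ref{main}(i)}\label{s4}

Throughout this section the translations are fixed arbitrarily. Call a tuple of at most $s$ candidates \emph{balanced} if it consists of exactly $s$ ordinary candidates whose states are pairwise equal or neighbouring. Otherwise call it \emph{unbalanced}.

\subsection{Estimate for the balanced tuples}

\begin{prop}\label{near}
Almost surely, for all large $\sigma$ and all $n$, the number of $s$-tuples of selected ordinary candidates with states in $\{\sigma,\sigma^+\}$ whose values add up to $n$ is $\ll D^{\kappa+1/2}$, where $D=D_\sigma$.
\end{prop}

\begin{proof}
Call the first five entries of a tip its \emph{label}. The hash values in a representation of $n$ depend only on the $x_j|_d$, where $d=\min_jd_{\sigma_j}$. Indeed, $D_{\sigma_j}=D+1$ is possible only if $\sigma=(D,D)$, and then $d=D+1$. By Lemma \ref{stem}(ii), whatever the hash functions are, the tuples of labels occurring in representations of $n$ form a list $\mathcal F$ of length at most
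$$
2^sG_{\sigma^+}^sD^{C_1}\ll D^{C_3}.
$$

Let $z_j$ be the part of $x_j$ beyond the first $D$ cells. Since $0\le\sum_j[x_j|_D]<Q_D$, every representation satisfies
\begin{equation}\label{top}
\sum_j\big([z_j]+Q_{d_{\sigma_j}}u_j\big)=Q_Dv,
\end{equation}
where
$$
v=\Big\lfloor\Big(n-\sum_j\big(\beta_{\sigma_j,g_j}+\langle\tau_j\rangle+\langle\lambda_j\rangle\big)\Big)\Big/Q_D\Big\rfloor.
$$
The labels and the integer $N=\lfloor n/Q_D\rfloor$ determine $v$ up to two possibilities.

For an arbitrary $N\le2sQ_{D+4}/Q_D$ and an arbitrary list $\mathcal F$ of the above length, define a family $\cH(N,\mathcal F)$. It consists of the sets underlying the tuples of tips whose labels belong to $\mathcal F$ and for which \eqref{top} holds with one of these two values of $v$ and some points $z_j$. The logarithm of the number of labels is $\ll D^{\kappa-C_3}$. Hence there are only $\exp(O(D^\kappa))$ triples $(N,\mathcal F,S)$, where $S$ is a set of at most $s$ tips of states $\sigma$ or $\sigma^+$.

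To bound $\mu(S)$ for $\cH(N,\mathcal F)$, fix the labels and $v$. Fix also which tips equal which members of $S$, and which tips coincide. Split the $u_j$ of the tips outside $S$ into dyadic ranges. We apply Lemma \ref{count} with $d_0=D$, $d_1=D+5$ and $f=D+1$, so that $\Pi\ll D^{20s}$. Every variable has $Y_j\gg Q_{D+2}$.

If $S$ is empty, then $\max_jY_j\asymp Q_Dv$. There are $O((t+1)^s)$ choices of dyadic ranges with $\max Y_j/\min Y_j\asymp2^t$, and each contributes $\ll\Pi\,2^{-t/s}$. Therefore
$$
\mu(\emptyset)\ll D^{C_3+20s}\le D^\kappa.
$$
If $S$ is nonempty, some $u_j$ is fixed and some other is a variable. There are $\ll D^{\kappa s}$ choices of ranges, and each contributes $\ll\Pi(Q_{D+1}/Q_{D+2})^{1/s}=\Pi/B_{D+2}$. Therefore $\mu(S)\le\exp(-cD^\kappa)$.

By Lemma \ref{sun}(i), for a large enough constant $C$, the following holds with probability at least $1-\exp(-D^\kappa)$. In all the families $\cH(N,\mathcal F)$, selected sunflowers have at most $CD^\kappa$ members if their core is empty, and at most $C$ members otherwise. By Lemma \ref{sun}(ii) and the Borel--Cantelli lemma, almost surely for large $\sigma$ each family has $O(D^\kappa)$ selected members.

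Finally, $n$ and an ordered tuple of tips determine the integer $\sum_j[x_j]$. No carry occurs in this sum. By Lemmas \ref{stem}(i) and \ref{curve}(i), there are $O(D^{1/2})$ choices for the $x_j$.
\end{proof}

\subsection{Estimate for the unbalanced tuples}

\begin{prop}\label{far}
Almost surely, for $1\le j\le s$, all $\sigma$ and all $n$, the number of unbalanced $j$-tuples of selected candidates with highest state $\sigma$ whose values add up to $n$ is
$$
\ll D^{(2s)^j(C_3+2)},\qquad D=D_\sigma.
$$
Here the implied constant may depend on the outcome of the random choices.
\end{prop}

\begin{proof}
We use three kinds of vertices: tips, loose candidates, and triples $(\sigma',x|_{D_{\sigma'}},k)$, which we call \emph{hash vertices}. A tip or a loose candidate is present if it is selected. A hash vertex is present if $h_{\sigma'}(x|_{D_{\sigma'}})=k$. Let $\pi$ denote the probability that a vertex is present, so that $\pi=1/K_{\sigma'}$ for a hash vertex. The hypothesis of Lemma \ref{sun}(i) holds.

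An ordinary candidate \emph{marked} with a value $k$ has two vertices, its tip and its hash vertex. Together they determine it. The candidate is selected exactly when both are present for some $k$, and this $k$ is then unique. A loose candidate has one vertex.

Fix $\sigma$, $j$ and $n$. Consider the unbalanced $j$-tuples of candidates with sum $n$, the ordinary ones being marked, whose first entry has state $\sigma$ and whose other entries have states at most $\sigma$. Each tuple gives a set of at most $2s$ vertices, and each set comes from $O(1)$ tuples. Let $\cH$ be the family of these sets. For a set $S$ of vertices, let $\cH_S$ consist of the sets that contain $S$ and come from a tuple whose first entry has a vertex outside $S$. We claim that
\begin{equation}\label{small}
\sum_{H\in\cH_S}\pi(H\setminus S)\le\exp(-cD^{\kappa-C_3})
\end{equation}
for large $\sigma$.

To prove this, fix the states of the entries, which of them are loose, and their components $g,\tau,\lambda$. Fix which vertices equal which members of $S$, and which vertices coincide. Fix dyadic ranges for the integers $u$ attached to tips and loose candidates outside $S$. All this involves $\exp(O(D\log D))$ choices.

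For given points $x$, we first sum over the marks. A hash vertex in $S$ has a fixed mark. A hash vertex outside $S$ has $K_{\sigma'}$ possible marks and weight $1/K_{\sigma'}$. So this summation contributes a factor at most $1$.

The remaining sum, over the points $x$ and the integers $u$, is bounded by Lemma \ref{count} with $d_0=0$ and $d_1=D+5$. Loose candidates have $f_l=0$, and we add $s-j$ dummy indices. Here $\Pi=\exp(O(D\log D))$. We gain a further factor in each of the following cases.

(a) \emph{Some loose candidate of state $\sigma$ or $\sigma^-$ is outside $S$.} By \eqref{gap}, its probability contains an extra factor at most $\exp(-cD^{\kappa-1})$. Outside this case, the first entry is ordinary.

(b) \emph{The tip of the first entry is in $S$.} Its hash vertex is then outside $S$, but its mark is fixed. We gain a factor $1/K_\sigma$.

(c) \emph{Neither (a) nor (b) holds.} Then $u_1$ is a variable and $Y_1\gg X_\sigma$. Since the tuple is unbalanced, some other index is a dummy, or has a state lower than $\sigma^-$, or is a loose candidate in $S$. Call this index $2$. In each of these three situations $f_2\le d_\sigma$ and $Y_2\le X_{\sigma^-}$. Also $Q_{d_\sigma}\le X_{\sigma^-}$. The second bound of Lemma \ref{count}, with $f=d_\sigma$, gains a factor
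$$
\ll(X_{\sigma^-}/X_\sigma)^{1/s}\le\exp(-cD^{\kappa-1}).
$$

As $\kappa-C_3\ge2$, each of these gains outweighs $\exp(O(D\log D))$, and \eqref{small} follows.

There are $\exp(O(D^{\kappa+1}))$ relevant triples $(j,n,S)$. By \eqref{small}, Lemma \ref{sun}(i) and the Borel--Cantelli lemma, almost surely for large $\sigma$ no family $\cH_S$ contains a present sunflower with core $S$ and $D^{C_3+2}$ members.

We conclude by induction on $j$. Let $\rho$ be the largest number of $(j-1)$-tuples of selected candidates, of states at most $\sigma$, that have the same sum. For $j=1$ we have $\rho=1$. For $j>1$ all these tuples are unbalanced, and their highest state has $O(1)$ possibilities. So in both cases
$$
\rho\ll D^{(2s)^{j-1}(C_3+2)}.
$$
Take a present sunflower in $\cH$, with core $S$. Its members outside $\cH_S$ come from tuples whose first entry is one of $O(1)$ candidates determined by $S$, so there are $O(\rho)$ of them. The sunflower thus has $O(D^{C_3+2}+\rho)$ members. By Lemma \ref{sun}(ii), $\cH$ has $\ll(D^{C_3+2}+\rho)^{2s}$ present members, as required. The finitely many remaining states only affect the implied constant.
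\end{proof}

Propositions \ref{near} and \ref{far} and the choice \eqref{const} of $\kappa$ give, almost surely,
$$
r_s(A,n)\ll D^{\kappa+1/2}\asymp(\log n)^{1-\delta}.
$$
This proves part (i).

\section{Proof of Theorem \ref{main}(ii) and (iii)}\label{s5}

\subsection{The exceptional set}

Let $X_\sigma\le n<X_{\sigma^+}$, and write $D=D_\sigma$, $d=d_\sigma$. We condition on the hash function $h_\sigma$. Split the $G_\sigma$ values of $g$ into $D^{C_2}$ groups of $s$, and consider one group $g_1,\dots,g_s$.

By Lemma \ref{carry}, the number of stems of state $\sigma$ is
$$
\gg D^{-1}N_D\prod_{i\le d}p_i\gg D^{-5}Q_d^{1/s}.
$$
By Lemma \ref{stem}(ii), the sums of $s$ stem values therefore occupy $\gg D^{-5s-C_1}Q_d$ classes modulo $Q_d$. The class of $n-\sum_j\beta_{\sigma,g_j}$ is uniformly distributed. So, with probability $\gg D^{-5s-C_1}$, there are stems with values $w_1,\dots,w_s$ and an integer $v$ such that
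$$
n=\sum_j(\beta_{\sigma,g_j}+w_j)+Q_dv,\qquad n/2\le Q_dv\le n.
$$
Condition on such translations and fix such stems. The index $g_j$, the $j$-th stem and any integer $u\in[v/2s,v]$ form a candidate. These candidates have distinct tips, so they are selected independently, each with probability $\asymp v^{-1+1/s}$.

Let $\mathcal Y$ count the tuples $(u_1,\dots,u_s)$ with $u_1,\dots,u_{s-1}\in[v/2s,v/s]$ and $\sum_ju_j=v$ whose $s$ candidates are all selected. Then $\E\mathcal Y\asymp1$. Two distinct tuples agree in $t\le s-2$ positions, and for each $t$ such pairs contribute
$$
\ll v^{2(s-1)-t}\,v^{(2s-t)(-1+1/s)}=v^{-t/s}
$$
to $\E\mathcal Y^2$. Hence $\E\mathcal Y^2\ll1$, and $\Prob(\mathcal Y>0)\gg1$ by the Cauchy--Schwarz inequality.

Each group thus represents $n$ with probability $\gg D^{-5s-C_1}$. Given $h_\sigma$, the groups are independent. By \eqref{const} and \eqref{gap},
$$
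\Prob\big(r_s(A,n)=0\big)\le\exp(-cD^2)\le\exp\big(-c'(\log n)^{4\delta}\big)
$$
for some $c'>0$. Markov's inequality and the Borel--Cantelli lemma, applied to the number of exceptions up to $2^k$, give part (ii) almost surely.

\subsection{The order $s+\epsilon$}

Only the loose candidates are needed here, and the argument follows the lines of \cite{CDLP}. We use Janson's inequality \cite[Theorem 8.1.1]{AS}. It says that, when elements are selected independently, the probability that no set of a finite family is selected is at most $\exp(-\mu+\Delta)$. Here $\mu$ is the expected number of selected sets, and $\Delta$ is the expected number of pairs of distinct intersecting selected sets.

Let $n$ be large and put $y=\exp((\log n)^{1-\delta})$. Let $\mathcal B$ be the set of selected loose candidates in $[y/2,y]$. Its expected size is $y^{1/s-o(1)}$. By Chernoff's bound, $|\mathcal B|\ge y^{1/(2s)}$ with probability at least $1-n^{-2}$. We condition on such a set $\mathcal B$.

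Consider the sets of $s$ distinct integers, all at least $n/4s$, whose sum belongs to $n-\mathcal B$. There are $\asymp|\mathcal B|n^{s-1}$ of them, so
$$
\mu\gg|\mathcal B|\exp\big(-s(\log n)^{1-4\delta}\big)\ge y^{1/(3s)}.
$$
Counting pairs with $t$ common elements gives
$$
\Delta\ll|\mathcal B|^2\sum_{t=1}^{s-1}n^{2(s-1)-t}\,n^{(2s-t)(-1+1/s)}\ll y^2n^{-1/s}=o(1).
$$
So $n$ fails to have the required representation with probability at most $2n^{-2}$. The Borel--Cantelli lemma gives part (iii) almost surely, and Theorem \ref{main} is proved.

\section{The limits of the method}\label{s6}

We close with two informal remarks on what keeps the argument from going further.

The first concerns the exceptional set. A vector is a sum of $s$ points of a curve $V_I$ exactly when an associated polynomial of degree $s$ splits over $F_I$. We have no control over which translates satisfy this condition, and we rely only on independent trials. To cover every $n$ in this way would take at least a constant times $\log n$ trials, which would destroy the saving. A basis of order $s$ with $r_s(A,n)=o(\log n)$ would seem to need boundedly many such curves or varieties whose $s$-fold sums are finite-to-one and together cover the whole space. For $s=2$, Ruzsa's three parabolas \cite{Ru} do this. For $s\ge3$ we do not know whether such a family exists.

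The second concerns the exponent. The bound in Theorem \ref{main}(i) has two sources: the random top digits cost $D^\kappa$, while the carries and the unbalanced tuples cost a fixed power of $D$. Since $\log n\asymp D^{\kappa+1}$, sharper forms of Lemmas \ref{sun} and \ref{carry} would increase $\delta$. But a bound $(\log n)^{o(1)}$ would require absorbing the carries at a cost $D^{o(1)}$, and the random sets of Lemma \ref{carry} do not appear able to do so.

\end{document}
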